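\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\wopt}{w_{\mathrm{opt}}}
\let\eps\varepsilon
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\conv}{CH}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\cost}{cost}

\title{How to Find a Minimum-Width V-Shape\\ Using Two Halfplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}
\thispagestyle{plain}

\begin{abstract}
  A balanced V-shape is the region between a wedge and a copy of it
  translated inward along its bisector.  Aronov and Dulieu showed that
  the narrowest such region covering $n$ points in the plane can be
  computed in $O(n^2\log n)$ time and $(1+\eps)$-approximated in time
  $O((n/\eps)\log n+(n/\eps^{3/2})\log^2(1/\eps))$.

  We give short proofs of both results by viewing a V-shape as a pair
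  of halfplanes.  The exact algorithm evaluates one recurrence over the
  cells of the dual arrangement and takes $O(n^2)$ time.  The
  approximation algorithm performs $O(1/\eps)$ binary searches and
  takes $O((n/\eps)\log n)$ time.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\paragraph*{Motivation.}
Noisy samples of a nearly straight curve are fitted well by a thin
strip.  Near a corner of the curve the strip has to bend, and the result
is a V-shape.  With this application in mind, Aronov and
Dulieu~\cite{AD} asked for the narrowest V-shape covering $n$ given
points, and gave an exact algorithm and an approximation scheme.

Their exact algorithm distinguishes three types of optimal V-shapes and
treats each by a separate method.  It uses a persistent convex hull
structure, point location, and a quadratic bound on the number of empty
wedges.  Their approximation scheme uses streaming coresets, the anchor
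pairs of Agarwal, Procopiuc, and Varadarajan~\cite{APV}, and a
preliminary 13-approximation.  The latter in turn requires an
approximate 2-line-center and an exact algorithm for points lying on two
lines.  The aim of this paper is to prove both results without any of
these tools.

Glozman, Kedem, and Shpitalnik~\cite{GKS} had earlier considered fitting
two rays with a common apex, and V-shapes with outliers were studied
later in~\cite{AIOY}.  Closer to our work is that of Bae~\cite{Bae}, who
uses the dual arrangement to find a narrowest pair of \emph{parallel}
covering strips in $O(n^2)$ time.  His objective function is the
parallel case of our formula~\eqref{eq:objective}.  Devillers and
Katz~\cite{DK} study the general problem of splitting a point set by a
line so as to minimize the larger value of a monotone function on the
two parts.  Our reduction produces a problem of that form.

For two arbitrary strips, Chung, Maheshwari, and Smid~\cite{CMS}
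recently gave an $O((n/\eps)\log(1/\eps))$-time approximation scheme,
again based on anchor pairs.  They also point out a gap in the proof of
the anchor-pair lemma of~\cite{APV}, and close it by modifying the
definition.  Two covering strips need not form a covering V-shape, so
their result concerns a different problem.

\paragraph*{Problem statement and results.}
By a \emph{direction} we mean a unit vector.  A \emph{balanced V-shape}
of \emph{width} $w\ge0$, with \emph{normals} $u\neq-v$, is a set
\begin{equation}
  \label{eq:V}
  \bigl\{z\in\mathbb{R}^2 :
  0\le\min\{s-\ip zu,\ t-\ip zv\}\le w\bigr\},
\end{equation}
where $u,v$ are directions and $s,t\in\mathbb{R}$.  This is the region
of~\cite{AD} written in coordinates: the minimum equals $0$ on the two
outer rays and $w$ on the two inner rays.  (For $u=v$ the shape is a
straight strip.)  Allowing arms of unequal widths would not change the
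optimum, as the narrower arm can be widened, so we drop the word
``balanced.''

Let $P$ be a set of $n\geq5$ points, not all on one line; collinear
points are trivially covered with width zero.  Let $\wopt$ be the
infimum of the widths of V-shapes covering $P$.  We work in the real RAM
with square roots.  In Section~\ref{sec:algorithm} we find a covering
V-shape of width $\wopt$ in $O(n^2)$ time.  In Section~\ref{sec:one+eps}
we find one of width at most $(1+\eps)\wopt$ in $O((n/\eps)\log n)$
time.  Both bounds improve on those of~\cite{AD}.

We do not assume general position.  For degenerate inputs the requested
V-shape may fail to exist, for instance when $P$ consists of many points
on two parallel lines.  Our algorithms find it whenever it exists.  It
always exists if $P$ is in \emph{general position} in the sense
of~\cite{AD}, that is, if distinct pairs of points span distinct,
nonparallel lines.

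We rely on three textbook facts.  The convex hull of lexicographically
sorted points can be computed in linear time, and so can the Minkowski
sum of two convex polygons~\cite{BCKO}.  An arrangement of $n$ lines,
degenerate or not, has $O(n^2)$ faces and incidences and can be
constructed in $O(n^2)$ time~\cite{CGL,EOS}.

Several ideas are borrowed.  Indexing line partitions by dual cells,
restricting the search to canonical objects, halving a covering strip,
and trying $O(1/\eps)$ directions all appear in~\cite{AD}.  Measuring
depth with a Minkowski difference is standard~\cite{AGHRS}, as is making
a point set fat by an affine map~\cite{AHV}.  Binary search over a
sorted order was used for two strips in~\cite{APV}.  The alternative
``either there is a gap or the rounding error is relatively small''
occurs for two intervals in~\cite{CMS}.  The simplification comes from
Lemmas~\ref{lem:recurrence} and~\ref{lem:directions}, which we have not
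seen used for this problem.

\section{Reduction to canonical caps}
\label{sec:caps}

Put $K:=\conv(P)$.  For a direction $u$, let
\[
  d_u(z):=\max_{q\in P}\ip{q-z}{u}.
\]
This affine function of $z$ measures how far $z$ lies behind the
supporting line of $K$ with outer normal $u$.  For $p\in P$ we have
$d_u(p)\ge0$ and
\begin{equation}
  \label{eq:basic}
  |d_u(p)-d_v(p)|\le\diam(P)\,|u-v|,
  \qquad d_u(p)+d_{-u}(p)=\width_u(P),
\end{equation}
where $\width_u(P)>0$ is the extent of $P$ in direction $u$.

The \emph{cap} with \emph{normal} $u$ and \emph{depth} $a\ge0$ is the
halfplane $C(u,a):=\{z:d_u(z)\le a\}$.  For $A\subseteq P$, let $f(A)$
be the depth of a shallowest cap containing $A$:
\[
  f(A):=\min_u\max_{p\in A}d_u(p),\qquad f(\emptyset):=0.
\]
The function $f$ is monotone under inclusion.  Define
\[
  \cost(A):=\max\{f(A),f(P\setminus A)\},
\]
and call $A$ \emph{separable} if it is the intersection of $P$ with a
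closed halfplane.

\begin{lemma}
  \label{lem:reduction}
  Let $u\ne-v$.  Some V-shape with normals $u,v$ and width $w$ covers
  $P$ if and only if $P\subseteq C(u,w)\cup C(v,w)$, and then
  $\{z:0\le\min\{d_u(z),d_v(z)\}\le w\}$ is such a V-shape.  Moreover,
  $\wopt=\min_{A\subseteq P}\cost(A)$, and a separable set attains this
  minimum.
\end{lemma}

\begin{proof}
  If \eqref{eq:V} covers $P$, then $s\ge\max_{q\in P}\ip qu$, so
  $d_u(z)\le s-\ip zu$, and likewise $d_v(z)\le t-\ip zv$.  Hence
  $\min\{d_u,d_v\}\le w$ on $P$.  The converse is immediate.  By
  continuity, the restriction $u\neq -v$ does not affect the infimum, so
  \begin{equation}
    \label{eq:objective}
    \wopt=\min_{u,v}\ \max_{p\in P}\ \min\{d_u(p),d_v(p)\}.
  \end{equation}
  Thus $\wopt$ is the least $w$ for which two caps of depth $w$ cover
  $P$.  Any $A\subseteq P$ yields two such caps with $w=\cost(A)$.
  Conversely, given two such caps, the points in the first form a
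  separable set of cost at most $w$.  \hfill $\Box$
\end{proof}

Taking $v=-u$ in \eqref{eq:objective} shows that
$\width_u(P)\ge2\wopt$ for every $u$.  In particular, the trivial
sets $\emptyset$ and $P$ have positive cost, at least $2\wopt$, and are
never optimal.

A cap is \emph{canonical for $A$} if its boundary contains two points of
$A$, or if its boundary contains one point of $A$ and its normal is an
outer edge normal of $K$.  Such a cap is also canonical for $P$, and we
call caps that are canonical for $P$ simply \emph{canonical}.

\begin{lemma}
  \label{lem:canonical}
  Let $\emptyset\ne A\subseteq P$.  Some shallowest cap containing $A$
  is canonical for $A$, and at least two are if the shallowest cap is
  not unique.  Once $P$ is sorted lexicographically, this cap, or two
  such caps, can be found in $O(n)$ time.
\end{lemma}

\begin{proof}
  The Minkowski difference $M:=K-\conv(A)$ is a convex polygon
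  containing the origin, with support function
  $h(u):=\max_{z\in M}\ip zu=\max_{p\in A}d_u(p)\geq 0$.  A direction
  strictly between consecutive outer edge normals $u_1,u_2$ of $M$ has
  the form $u=\lambda u_1+\mu u_2$ with $\lambda,\mu>0$ and
  $\lambda+\mu>1$.  One vertex of $M$ is extreme in all three
  directions, so $h(u)=\lambda h(u_1)+\mu h(u_2)$.  This exceeds
  $\min\{h(u_1),h(u_2)\}$ unless $h(u_1)=h(u_2)=0$.  Hence $h$ is
  minimized at an edge normal of $M$, and at two of them if the
  minimizer is not unique.

  Every edge of $M$ comes from an edge of $K$ or of $-\conv(A)$.  So if
  $u$ is an outer edge normal of $M$, then either it is one of $K$, or
  two points of $A$ maximize $d_u$ over $A$.  In both cases $C(u,h(u))$
  is canonical for $A$.  Computing $M$ and scanning its edges takes
  $O(n)$ time.  \hfill $\Box$
\end{proof}

Two covering caps with opposite normals describe parallel strips, which
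are only a limit of V-shapes.  The next lemma serves solely to deal with
this nuisance.  Call a nontrivial set $A$ \emph{rigid} if
$f(A)=f(P\setminus A)$, each of the two parts has a unique shallowest
cap, and these two caps have opposite normals.

\begin{lemma}
  \label{lem:parallel}
  \begin{enumerate}
  \item[(a)] Given a nontrivial set $A$ and $w\ge\cost(A)$, a covering
    V-shape of width $w$ can be found in $O(n\log n)$ time, unless $A$
    is rigid and $w=\cost(A)$.
  \item[(b)] If a covering V-shape of width $\wopt$ exists, then some
    separable set of cost $\wopt$ is not rigid.
  \item[(c)] If a set of cost $\wopt$ is rigid, then $P$ is not in
    general position.  If also $\wopt=0$, then no covering V-shape has
    width zero.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Find shallowest caps for $A$ and $P\setminus A$, with normals $u$
  and $v$.  If $u\ne-v$, apply Lemma~\ref{lem:reduction}.  Otherwise it
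  suffices to change one normal.  If $f(A)<w$, then by \eqref{eq:basic}
  we may move $u$ by any distance up to $(w-f(A))/\diam(P)$, and
  similarly for $v$ if $f(P\setminus A)<w$.  If both depths equal $w$,
  then $A$ is not rigid, so one of the parts has a second shallowest
  cap, and we use that cap.

  (b) Let the V-shape have normals $u,v$.  The set
  $A:=P\cap C(u,\wopt)$ has cost $\wopt$.  If it were rigid, the two
  unique shallowest caps would be $C(u,\wopt)$ and $C(v,\wopt)$, forcing
  $u=-v$.

  (c) Let $A$ be such a set, with normals $u$ for $A$ and $-u$ for
  $P\setminus A$.  If an edge of $K$ has outer normal $u$, its endpoints
  satisfy $d_{-u}=\width_u(P)>\wopt$ and therefore belong to $A$.  If
  not, two points of $A$ lie on the boundary of its cap, by
  Lemma~\ref{lem:canonical}.  Either way, $A$ has two points on a line
  perpendicular to $u$.  So does $P\setminus A$, which violates general
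  position.  If $\wopt=0$, then $P$ lies on two parallel lines, with at
  least two points on each and, as $n\ge5$, at least three on one.  No
  other pair of lines covers $P$, so no zero-width V-shape does.
  \hfill $\Box$
\end{proof}

\section{Computing a minimum-width V-shape}
\label{sec:algorithm}

We compute $f$ on all separable sets at once.  A cap containing $A$
either cuts out exactly $A$ or contains a separable set with one more
point, and this gives a recurrence.

\paragraph*{The dual arrangement.}
Represent the halfplane $\{z:\ip zu\ge t\}$ by the vector
$(u,t)\in\mathbb{R}^3$, up to positive scaling.  Each $p\in P$ defines a
plane $p^*:=\{(u,t):\ip pu=t\}$ through the origin.  These planes cut
space into open convex cones, called \emph{cells}.  Label the cell
containing $(u,t)$ by the set $\{p\in P:\ip pu>t\}$.  This is a
bijection between cells and separable sets, and opposite cells have
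complementary labels.

On the unit sphere, the planes form an arrangement $\A$ of $n$ great
circles.  By central projection, $\A$ consists of two antipodal copies
of an arrangement of $n$ lines, glued along an equator.  We can thus
build it, with opposite cells paired, in $O(n^2)$ time.  Labels are not
stored, but one traversal finds their sizes, since crossing an edge adds
or removes one point.

Write $A\to A'$ if the cells of $A$ and $A'$ share an edge and
$A\subset A'$.  There are $O(n^2)$ such arcs.  Let $g(A)$ be the least
depth of a canonical cap $C$ with $P\cap C=A$, or $\infty$ if there is
none.

\begin{lemma}
  \label{lem:recurrence}
  For every nonempty separable set $A$,
  \begin{equation}
    \label{eq:recurrence}
    f(A)=\min\bigl(\{g(A)\}\cup\{f(A'):A\to A'\}\bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  Every finite term on the right is the depth of a cap containing $A$,
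  so it is at least $f(A)$.  For the other inequality, let $C$ be a
  shallowest cap containing $A$ that is canonical
  (Lemma~\ref{lem:canonical}), and put $B:=P\cap C$.  If $B=A$, then
  $g(A)=f(A)$.

  Otherwise, join the cell of $A$ to that of $B$ by a segment in
  $\mathbb{R}^3$.  As the cells are open, we may choose the segment to
  miss all the lines $p^*\cap q^*$.  Each function $\ip pu-t$ is linear
  along the segment, so the segment crosses exactly the planes $p^*$
  with $p\in B\setminus A$, one at a time.  The first crossing gives an
  arc $A\to A'$ with $A'\subseteq B\subseteq C$.  Hence
  $f(A')\le f(A)$.  \hfill $\Box$
\end{proof}

\begin{theorem}
  \label{thm:exact}
  In $O(n^2)$ time one can compute $\wopt$ and, whenever it exists, a
  V-shape of that width covering $P$.  It always exists when $P$ is in
  general position.
\end{theorem}

\begin{proof}
  Build $\A$ and $K$.  To compute $g$, walk once around each circle
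  $p^*$.  Its points represent the halfplanes with $p$ on their
  boundary, and their normals make one full turn during the walk.  Merge
  the vertices of $\A$ on $p^*$ with the cyclically sorted outer edge
  normals of $K$.  This lists, in $O(n)$ time, all canonical caps $C$
  with $p$ on their boundary.  The merge also tracks the vertex of $K$
  extreme in the current direction, so each depth takes constant time.
  The set $P\cap C$ is the largest label among the cells incident to the
  current vertex or edge of $\A$.  We record that cell in advance for
  all vertices and edges, by one pass over the incidences.  Thus all
  values of $g$ are found in $O(n^2)$ time.

  Now evaluate \eqref{eq:recurrence} in order of decreasing $|A|$, at
  constant cost per cell and arc.  Comparing opposite cells gives the
  cost of every separable set, and the least cost is $\wopt$ by
  Lemma~\ref{lem:reduction}.

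  It remains to pick an optimal set that is not rigid.  Along with
  $f(A)$, keep two distinct shallowest canonical caps containing $A$, or
  the only one.  By the proof of Lemma~\ref{lem:recurrence}, each such
  cap either cuts out exactly $A$ or is shallowest for some $A'$ with
  $A\to A'$.  So these caps can be carried through the recurrence at no
  extra asymptotic cost.  By Lemma~\ref{lem:canonical}, they decide
  rigidity in constant time per cell.  If some optimal separable set is
  not rigid, recover it from a point of its cell and apply
  Lemma~\ref{lem:parallel}(a).  If all are rigid, then by parts (b) and
  (c) of that lemma no covering V-shape has width $\wopt$, and $P$ is
  not in general position.  \hfill $\Box$
\end{proof}

\section{A $(1+\eps)$-approximation algorithm}
\label{sec:one+eps}

Fix $0<\eps\le1$.  We show that it suffices to split $P$ by lines from
$O(1/\eps)$ parallel families.  Points on a splitting line are all
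assigned to the same side, and a part may be empty.  For a cap
$C=C(u,a)$, write $C^+:=C(u,(1+\eps)a)$.

\begin{lemma}
  \label{lem:directions}
  In $O(n+1/\eps)$ time one can find a set $E$ of $O(1/\eps)$ directions
  with the following property.  For any two caps $C_1,C_2$ covering $P$,
  some line perpendicular to a direction in $E$ splits $P$ into a subset
  of $C_1^+$ and a subset of $C_2^+$.
\end{lemma}

\begin{proof}
  An invertible affine map preserves supporting lines, parallelism, and
  ratios of distances between parallel lines.  It therefore takes caps
  to caps and commutes with $C\mapsto C^+$.  So we may transform $P$
  first and map the families of splitting lines back at the end.

  Let $p_0$ and $p_1$ be a leftmost and a rightmost point of $P$, and
  let $p_2\in P$ be farthest from the line $p_0p_1$.  Keeping vertical
  lines vertical, map these points to $(0,0)$, $(1,0)$, and $(\xi,1)$,
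  where $0\le\xi\le1$.  Now $P\subseteq[0,1]\times[-1,1]$.  The triangle
  $p_0p_1p_2$ has area $1/2$ and sides of length at most $\sqrt2$, so
  its width is at least $1/\sqrt2$.  Hence
  \[
    \diam(P)\le3,\qquad \width_e(P)\ge2/3\quad\text{for every direction }e.
  \]
  Put $\eta:=\eps/9$ and $k:=\lceil3/\eta\rceil$.  Let $E$ consist of
  the directions of the $8k$ integer points on the boundary of
  $[-k,k]^2$.  Consecutive ones form an angle of at most $1/k\le\eta/3$.

  Let $C_1=C(u,a)$ and $C_2=C(v,b)$, where $a\ge b$ without loss of
  generality.  If $u=v$, then $P\subseteq C_1$ and the trivial split
  works.  So assume $u\ne v$.

  \smallskip
  \emph{Case 1: Some $e\in E$ equals $\lambda u-\mu v$ with
    $\lambda,\mu>0$.}
  The inequality
  \[
    \lambda\,(d_u(z)-a)\le\mu\,(d_v(z)-b)
  \]
  defines a halfplane $H$ whose boundary is perpendicular to $e$.  At
  each point of $P$, the smaller of the two sides is nonpositive,
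  because $C_1\cup C_2$ covers $P$.  Hence $P\cap H\subseteq C_1$ and
  $P\setminus H\subseteq C_2$.

  \smallskip
  \emph{Case 2: There is no such $e$.}
  Then no direction of $E$ lies strictly inside the shorter arc from $u$
  to $-v$.  So some $e\in E$ is within $\eta/3$ of both $u$ and $-v$.
  By \eqref{eq:basic},
  \[
    |d_e-d_u|\le\eta\quad\text{and}\quad|d_{-e}-d_v|\le\eta
    \qquad\text{on }P.
  \]
  Split $P$ by $H:=C(e,a+\eta)$.  Since $P\cap C_1\subseteq H$, we have
  $P\setminus H\subseteq C_2$.  If $P\cap H\subseteq C_1$, we are done.
  Otherwise some $p\in P\cap H$ lies in $C_2$, and
  \[
    2/3\le d_e(p)+d_{-e}(p)\le(a+\eta)+(b+\eta)\le2a+2/9.
  \]
  Thus $a\ge2/9$, and every $q\in P\cap H$ satisfies
  $d_u(q)\le a+2\eta\le(1+\eps)a$.  That is, $P\cap H\subseteq C_1^+$.
  \hfill $\Box$
\end{proof}

\begin{theorem}
  \label{thm:approx}
  In $O((n/\eps)\log n)$ time one can compute, whenever it exists, a
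  V-shape of width at most $(1+\eps)\wopt$ covering $P$.  It always
  exists when $\wopt>0$ or $P$ is in general position.
\end{theorem}

\begin{proof}
  Apply Lemma~\ref{lem:directions} with $\eps/3$ in place of $\eps$.
  From here on, all distances are measured in the original coordinates.
  Sort $P$ lexicographically once, so that each evaluation of $f$ takes
  $O(n)$ time by Lemma~\ref{lem:canonical}.

  For each $e\in E$, sort $P$ by $\ip pe$, breaking ties arbitrarily,
  and let $A_i$ consist of the first $i$ points.  Every split by a line
  perpendicular to $e$ has the form $\{A_i,P\setminus A_i\}$.  As $i$
  grows, $f(A_i)$ does not decrease and $f(P\setminus A_i)$ does not
  increase.  By binary search, find the first $i\geq1$ with
  $f(A_i)\ge f(P\setminus A_i)$.  Then $A_{i-1}$ or $A_i$ has the least
  cost among all prefixes.  This takes $O(n\log n)$ time per direction.

  Let $A$ be the cheapest set found over all directions.
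  Lemma~\ref{lem:directions}, applied to two covering caps of depth
  $\wopt$, gives $\cost(A)\le(1+\eps/3)\wopt$.  In particular, $A$ is
  nontrivial.  Apply Lemma~\ref{lem:parallel}(a) with
  \[
    w:=(1+\eps/3)\cost(A)\le(1+\eps/3)^2\wopt\le(1+\eps)\wopt.
  \]
  This produces the V-shape unless $A$ is rigid and $\cost(A)=0$.  In
  that event $\wopt=0$, and by Lemma~\ref{lem:parallel}(c) the requested
  V-shape does not exist and $P$ is not in general position.
  \hfill $\Box$
\end{proof}

Setting $\eps=1$ gives a 2-approximation in $O(n\log n)$ time, so
Theorem~\ref{thm:approx} also implies the 13-approximation result
of~\cite{AD}.

\section{Concluding remarks}
\label{sec:conclusion}

Our exact algorithm returns one optimal V-shape.  Unlike the algorithm
of~\cite{AD}, it does not list all the canonical ones.  It still
evaluates every separable set, and so does not settle the question,
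raised in~\cite{AD}, of whether subquadratic time is possible.

Case~1 of Lemma~\ref{lem:directions} involves no rounding: if a
direction lies strictly between $u$ and $-v$ for some optimal pair of
normals $u,v$, then a single binary search along it finds $\wopt$
exactly.  Can a sublinear number of such directions be identified,
with the remaining, nearly parallel, V-shapes handled separately?

\end{document}
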